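\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmone}{Theorem \ref{zfc}}
\newtheorem*{thmtwo}{Theorem \ref{laver}}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\power}{\mathscr{P}}
\newcommand{\lrf}{\leq_{\mathrm{RF}}}
\newcommand{\lc}{\leq_{\mathrm{c}}}
\newcommand{\lend}{\leq_{\mathrm{e}}}

\title{A note on end extensions of ultrapowers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blass proved in 1977, assuming the continuum hypothesis, that three orderings
of the ultrafilters on $\omega$ are distinct: the Rudin--Frol\'\i k ordering and
the orderings given by conservative extension and by end extension of
ultrapowers. We determine how much of this is provable in ZFC. The first two
orderings always differ, and they do so above every nonprincipal ultrafilter.
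The last two coincide in Laver's model, so their equality is independent of
ZFC. In that model every ultrapower of the real field over $\omega$ is Scott
complete.
\end{abstract}

\maketitle

Let $\mathbb N$ be the set of natural numbers equipped with all its relations
and functions. An ultrafilter $D$ on a countable set is determined up to
isomorphism by the ultrapower $M_D$ of $\mathbb N$, so relations between models
of arithmetic give rise to orderings of ultrafilters. Write $D\lend E$ if $M_D$
embeds elementarily onto an initial segment of $M_E$. Write $D\lc E$ if there is
an elementary embedding that is \emph{conservative}, meaning that every
definable subset of $M_E$ meets $M_D$ in a definable subset of $M_D$ (parameters
are allowed). If $\lrf$ denotes the Rudin--Frol\'\i k ordering, then
\[
D\lrf E\quad\Longrightarrow\quad D\lc E\quad\Longrightarrow\quad D\lend E .
\]

The ordering $\lend$ already appears in Blass's thesis \cite{Blass:70}. In
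\cite{Blass:77} he showed that, under the continuum hypothesis (CH), neither
implication can be reversed. This leaves the problem of whether the three
orderings can be separated in ZFC. We know of no earlier answer for either
implication, and the two answers turn out to be different. The first is proved
in Section~\ref{sec:con}.

\begin{thm}\label{zfc}
For every nonprincipal ultrafilter $D$ on $\omega$ there is an ultrafilter $E$
on a countable set such that $D\lc E$ but not $D\lrf E$.
\end{thm}

In particular, ZFC proves that $\lrf$ differs from both of the other orderings.
For the second answer, call $X\subseteq M_D$ a \emph{class} if $X\cap[0,a)$ is
definable in $M_D$ for every $a\in M_D$. The following is proved in
Section~\ref{sec:forcing}.

\begin{thm}\label{laver}
In Laver's model, for every ultrafilter $D$ on $\omega$, every class of $M_D$
is definable. Consequently $\lc$ and $\lend$ coincide in that model.
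\end{thm}

Together with Blass's theorem, this shows that if ZFC is consistent then it does
not decide whether $\lc$ and $\lend$ are equal. We finish with an application
to the completeness of hyperreal fields.

\section{Background and preliminaries}

Let $D$ be an ultrafilter on a countable set $I$. The element of $M_D$
represented by $x:I\to\omega$ is written $[x]$. A sequence $(A_i)_{i\in I}$ of
subsets of $\omega$ represents the \emph{internal} set
\[
[A_i]=\{[x] : x(i)\in A_i\text{ for $D$-most }i\}.
\]
Two sequences represent the same set exactly when they agree for $D$-most $i$.
Since $I$ is countable and all relations are in the language, the internal sets
are precisely the subsets of $M_D$ definable with parameters. We identify a
natural number with the set of its predecessors.

Let $E$ be an ultrafilter on a countable set $J$, and let $f:J\to\omega$
satisfy $f(E)=D$. Then $f^*[x]=[x\circ f]$ is an elementary embedding of $M_D$
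into $M_E$, and every elementary embedding has this form. It is conservative if
the preimage of every internal set is internal. In that case its range is an
initial segment. Indeed, if $b\leq f^*(a)$, then $\{u: f^*(u)\leq b\}$ is
internal, nonempty and bounded, and its greatest element is mapped to $b$.

We have $D\lrf E$ if there are a map $f:J\to\omega$ and ultrafilters $E_n$ on
$J$, with $f^{-1}\{n\}\in E_n$, such that
\begin{equation}\label{eq:rf}
X\in E\iff\{n: X\in E_n\}\in D\qquad\text{for all }X\subseteq J .
\end{equation}
Note that then $f(E)=D$. To make $f^*$ conservative it is enough to have such a
representation for countably many sets at a time.

\begin{lem}\label{lem:cons}
Let $f(E)=D$. Suppose that for every countable $\mathscr A\subseteq\power(J)$
there are ultrafilters $E_n$ on $J$ such that, for all
$A_0,A_1,\ldots\in\mathscr A$,
\[
\bigcup_n\bigl(A_n\cap f^{-1}\{n\}\bigr)\in E\iff\{n: A_n\in E_n\}\in D .
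\]
Then $f^*$ is conservative. In particular, this holds if $f$ witnesses
$D\lrf E$.
\end{lem}

\begin{proof}
Let $B=[B_j]$ be an internal subset of $M_E$. Apply the hypothesis to the sets
$A^m=\{j: m\in B_j\}$, $m\in\omega$, and put $C_n=\{m: A^m\in E_n\}$. For
$x:\omega\to\omega$ we get
\[
f^*[x]\in B\iff\bigcup_n\bigl(A^{x(n)}\cap f^{-1}\{n\}\bigr)\in E
\iff\{n: x(n)\in C_n\}\in D .
\]
So the preimage of $B$ is $[C_n]$.
\end{proof}

This is the usual calculation showing that an ultrapower by a definable
ultrafilter codes no new sets; compare Blass \cite{Blass:77}, Kirby
\cite{Kirby:84} and Engstr\"om \cite{Engstrom:08}. The next well-known
observation will let us consider a single map $f$ when refuting $D\lrf E$.

\begin{lem}\label{lem:unique}
If $f(E)=f'(E)=D$ and the ranges of $f^*$ and $f'^*$ are initial segments of
$M_E$, then $f$ and $f'$ agree on a set in $E$.
\end{lem}

\begin{proof}
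By symmetry we may assume that the range of $f^*$ is contained in that of
$f'^*$. Then $[f]=[h\circ f']$ for some $h:\omega\to\omega$, and so $h(D)=D$.
A map that sends an ultrafilter to itself is the identity on a set in that
ultrafilter (see \cite[\S9]{CN:74}).
\end{proof}

It remains to recall Laver forcing \cite{Laver:76}. A condition is a tree
$T\subseteq\omega^{<\omega}$ with a \emph{stem}: a node comparable with every
node, such that the stem and all nodes of $T$ extending it have infinitely many
immediate successors in $T$. Conditions are ordered by inclusion, and $T_t$ is
the set of nodes of $T$ comparable with $t$. The generic branch $\ell$
eventually dominates every function in the ground model. We shall use
\emph{pure decision}: given a condition and a sentence of the forcing language,
some stronger condition with the same stem decides the sentence.

\emph{Laver's model} is the extension $V[G]$ of a model $V$ of ZFC${}+{}$CH by
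the countable support iteration of Laver forcing of length $\omega_2$. The
intermediate models are denoted $V[G_\delta]$. We need two standard facts about
it; see \cite{Laver:76} and \cite[Chapters 6 and 7]{BJ:95}.

\begin{thm}\label{thm:facts}
The following hold.
\begin{itemize}
\item[$(i)$] Let $\delta<\omega_2$, let $(K_n)_{n\in\omega}\in V[G_\delta]$ be a
sequence of finite sets, and let $s\in V[G]$ satisfy $s(n)\in K_n$ for all $n$.
Then there is $S\in V[G_\delta]$ such that $s(n)\in S(n)\subseteq K_n$ and
$|S(n)|\leq 2^n$ for all $n$.
\item[$(ii)$] If $\Phi\in V[G]$ is a function from reals to reals, then for
some $\delta<\omega_2$ the restriction of $\Phi$ to the reals of $V[G_\delta]$
belongs to $V[G_\delta]$.
\end{itemize}
\end{thm}

Part $(i)$ is the Laver property of the tails of the iteration. Part $(ii)$ is
the familiar reflection argument, as in \cite{BS:87}. By CH and the
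$\aleph_2$-chain condition, one can choose $\delta$ of cofinality $\omega_1$
closed under passing from a name for a real $r$ to a name for $\Phi(r)$. No new
reals appear at such a stage.

\section{The construction}\label{sec:con}

We look for an ultrafilter that has a representation \eqref{eq:rf} on each
countable family of sets, but not on all sets at once. The first ingredient is a
family of ultrafilters, indexed by the subsets of $\omega_1$, in which the
membership of a given set depends on only countably much of the index.

\begin{lem}\label{lem:family}
There are ultrafilters $U_z$ on $\omega$, for $z\subseteq\omega_1$, and sets
$A_\xi\subseteq\omega$, for $\xi<\omega_1$, such that:
\begin{itemize}
\item[$(i)$] $A_\xi\in U_z$ if and only if $\xi\in z$;
\item[$(ii)$] for every $A\subseteq\omega$ there is $\alpha<\omega_1$ such that
whether $A\in U_z$ depends only on $z\cap\alpha$.
\end{itemize}
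\end{lem}

\begin{proof}
Identify $\power(\omega_1)$ with the compact group $2^{\omega_1}$, whose
addition is symmetric difference. Let $\mathbb B$ be its complete Boolean algebra
of regular open sets. Choose an independent family $(A_\xi)_{\xi<\omega_1}$ of
subsets of $\omega$. It freely generates a subalgebra of $\power(\omega)$. By
Sikorski's extension theorem, there is therefore a Boolean homomorphism
$h:\power(\omega)\to\mathbb B$ with $h(A_\xi)=\{y:\xi\in y\}$ for all $\xi$.

Let $u$ be an ultrafilter of $\mathbb B$ containing all clopen neighbourhoods of
the point $\emptyset$, and put
\[
U_z=\{A\subseteq\omega: h(A)+z\in u\}.
\]
Translation by $z$ is an automorphism of $\mathbb B$, so $U_z$ is an
ultrafilter. The clopen set $h(A_\xi)+z$ contains the point $\emptyset$ exactly
when $\xi\in z$. This gives $(i)$.

Since $2^{\omega_1}$ has the countable chain condition, $h(A)$ is the interior
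of the closure of a countable union of basic clopen sets. Choose $\alpha$ above
all coordinates mentioned by these sets. Then $h(A)$ is invariant under
translation by any set disjoint from $\alpha$. Hence $h(A)+z$ depends only on
$z\cap\alpha$, which gives $(ii)$.
\end{proof}

We say that $\alpha$ \emph{supports} $A$ if it is as in $(ii)$. Every larger
countable ordinal then supports $A$ too. By $(i)$, the ordinal $\xi+1$ supports
$A_\xi$ and its complement.

The second ingredient is a coherent system of indices, of a kind familiar from
the combinatorics of $\omega_1$ (compare \cite{Todorcevic:87}).

\begin{lem}\label{lem:coherent}
There are finite sets $F_\alpha^n\subseteq\alpha$, for $\alpha<\omega_1$ and
$n\in\omega$, such that:
\begin{itemize}
\item[$(i)$] if $\alpha<\beta$, then $F_\beta^n\cap\alpha=F_\alpha^n$ for all but
finitely many $n$;
\item[$(ii)$] for every sequence $(z_n)_{n\in\omega}$ of subsets of $\omega_1$
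there is $\alpha$ such that $z_n\cap\alpha\neq F_\alpha^n$ for all $n$.
\end{itemize}
\end{lem}

\begin{proof}
We define the sets by recursion, preserving $(i)$. Put $F_0^n=\emptyset$ and
$F_{\alpha+1}^n=F_\alpha^n\cup\{\alpha\}$. For a limit ordinal $\lambda$, take
an increasing sequence $(\alpha_k)$ cofinal in $\lambda$. Choose
$0=n_0<n_1<\cdots$ such that $F_{\alpha_k}^n\cap\alpha_j=F_{\alpha_j}^n$ whenever
$j\leq k$ and $n\geq n_k$. Put $F_\lambda^n=F_{\alpha_k}^n$ for
$n_k\leq n<n_{k+1}$. Then $F_\lambda^n\cap\alpha_j=F_{\alpha_j}^n$ for all
$n\geq n_j$, and $(i)$ follows for $\beta=\lambda$.

Given $(z_n)$, choose $\gamma<\omega_1$ so large that each finite $z_n$ is
contained in $\gamma$ and each infinite $z_n$ has infinite intersection with
$\gamma$. The sets $F_{\gamma+1}^n$ are finite and contain $\gamma$, so
$\alpha=\gamma+1$ satisfies $(ii)$.
\end{proof}

We can now prove the first of our two theorems.

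\begin{thmone}
For every nonprincipal ultrafilter $D$ on $\omega$ there is an ultrafilter $E$
on a countable set such that $D\lc E$ but not $D\lrf E$.
\end{thmone}

\begin{proof}
Let $J=\omega\times\omega$, let $\pi$ be the first projection, and write
$(X)_n=\{m:(n,m)\in X\}$ for the sections of $X\subseteq J$. Abbreviate
$U_{F_\alpha^n}$ to $U_\alpha^n$. Given $X$, choose $\alpha$ supporting all its
sections, and declare
\begin{equation}\label{eq:E}
X\in E\iff\{n:(X)_n\in U_\alpha^n\}\in D .
\end{equation}
By Lemma~\ref{lem:coherent}$(i)$, increasing $\alpha$ changes the set on the
right in only finitely many places. As $D$ is nonprincipal, the definition does
not depend on the choice of $\alpha$. One $\alpha$ serves for any finitely many
sets and their Boolean combinations, so $E$ is an ultrafilter. Clearly
$\pi(E)=D$.

Let $\mathscr A\subseteq\power(J)$ be countable, and choose $\alpha$ supporting
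all sections of all its members. By \eqref{eq:E}, the ultrafilters
$\{X:(X)_n\in U_\alpha^n\}$ satisfy the hypothesis of Lemma~\ref{lem:cons} for
$\mathscr A$. Thus $\pi^*$ is conservative, and $D\lc E$.

Suppose that $f$ and $(E_n)$ witness $D\lrf E$. Both $f^*$ and $\pi^*$ are
conservative, so by Lemma~\ref{lem:unique} the set on which $f=\pi$ belongs to
$E$. It therefore belongs to $E_n$ for $D$-most $n$, and for those $n$ we have
$\{n\}\times\omega\in E_n$. Put
\[
z_n=\{\xi<\omega_1:\{n\}\times A_\xi\in E_n\}.
\]
By Lemma~\ref{lem:coherent}$(ii)$ there are $\alpha$ and ordinals $\xi_n<\alpha$
such that $\xi_n$ lies in exactly one of $z_n$ and $F_\alpha^n$. Define $X$ by
\[
(X)_n=\begin{cases}
A_{\xi_n}&\text{if }\xi_n\in F_\alpha^n,\\
\omega\setminus A_{\xi_n}&\text{otherwise.}
\end{cases}
\]
For every $n$ the section $(X)_n$ is supported by $\alpha$ and belongs to
$U_\alpha^n$. Hence $X\in E$ by \eqref{eq:E}. On the other hand,
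$\{n\}\times(X)_n\notin E_n$ for every $n$, by the choice of $\xi_n$. So
$X\notin E_n$ for $D$-most $n$, contradicting \eqref{eq:rf}.
\end{proof}

\section{Classes and forcing}\label{sec:forcing}

We first express in terms of sequences what it means for a class not to be
internal. Fix an ultrafilter $D$ on $\omega$ and a class $X$ of $M_D$. For each
$g:\omega\to\omega$ choose sets $s_g(n)\subseteq g(n)$ with
$[s_g(n)]=X\cap[0,[g])$. If $[g]\leq[g']$, then
\begin{equation}\label{eq:coh}
s_{g'}(n)\cap g(n)=s_g(n)\quad\text{for $D$-most }n .
\end{equation}

\begin{defin}
A \emph{list} is a sequence $L=(L_n)_{n\in\omega}$ of nonempty finite subsets of
$\power(\omega)$. For $k\in\omega$ we write $L_n|k=\{b\cap k: b\in L_n\}$.
\end{defin}

\begin{lem}\label{lem:escape}
If $X$ is not internal, then for every list $L$ there is $g$ such that
$s_g(n)\notin L_n|g(n)$ for $D$-most $n$.
\end{lem}

\begin{proof}
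Suppose this fails for $L$. Then for each $g$ we can choose $b_g(n)\in L_n$ with
$b_g(n)\cap g(n)=s_g(n)$ for $D$-most $n$. Let $g_0(n)$ be so large that distinct
members of $L_n$ differ below it. If $g\geq g_0$ pointwise, then
\eqref{eq:coh} shows that $b_g(n)$ and $b_{g_0}(n)$ agree below $g_0(n)$, and
hence are equal, for $D$-most $n$. So $X$ agrees with $[b_{g_0}(n)]$ below $[g]$
for every $g\geq g_0$, and $X$ is internal.
\end{proof}

The next lemma says that a Laver name for boundedly many sets at each $n$ is
captured by a single list in the ground model. The point is that the list is
chosen before $g$. The method of taking limits at the nodes of a tree, and then
passing to two subtrees with disjoint exceptional intervals, comes from Miller's
proof that Laver's model has no rapid ultrafilters \cite{Miller:80}, which builds
on \cite{Laver:76}.

Let $K=\prod_n\power(\omega)^{2^n}$. A point $x\in K$ is an array of sets
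$x(n,i)\subseteq\omega$ with $i<2^n$. We regard $K$ as a copy of the Cantor
space, by fixing an enumeration of the bits ``$m\in x(n,i)$''.

\begin{lem}\label{lem:capture}
Let $T$ be a Laver condition and $\dot x$ a name for a point of $K$. There is a
list $L$ with the following property. For every $g:\omega\to\omega$ there are
conditions $T^0,T^1\subseteq T$ and sets $B_0,B_1$ with $B_0\cup B_1=\omega$ such
that, for $e=0,1$,
\[
T^e\Vdash\ \dot x(n,i)\cap g(n)\in L_n|g(n)\ \text{ for all }n\in B_e
\text{ and }i<2^n .
\]
\end{lem}

\begin{proof}
In this proof, ``node'' means the stem of $T$ or a node extending it. We first
find a condition $R\subseteq T$ with the same stem, and a point $x_t\in K$ for
each node $t$ of $R$, such that:
\begin{itemize}
\item[$(*)$] if $O$ is a clopen neighbourhood of $x_t$, then
$R_{t'}\Vdash\dot x\in O$ for all but finitely many immediate successors $t'$ of
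$t$ in $R$.
\end{itemize}
Treat the nodes level by level, starting with the stem. Suppose $t$ has immediate
successors $t_0,t_1,\ldots$ in the current tree. By pure decision, shrink the
tree above $t_m$, keeping $t_m$ as its stem, so that it decides the first $m$
bits of $\dot x$. By compactness, these decisions converge to a point $x_t$ along
an infinite set of $m$. Discard the other successors of $t$. The later stages
remove no further immediate successors of $t$. So the intersection $R$ of all the
trees is a condition, and it satisfies $(*)$.

Fix a bijection $\nu$ from the nodes of $R$ onto $\omega$ that sends the stem to
$0$, and put
\[
L_n=\{x_t(n,i):\nu(t)\leq n,\ i<2^n\}.
\]

Now let $g$ be given. Say that $x,y\in K$ \emph{agree at} $n$ if
$x(n,i)\cap g(n)=y(n,i)\cap g(n)$ for all $i<2^n$. For fixed $y$ and $n$, this
is a clopen condition on $x$.

We build $T^0,T^1\subseteq R$ together, one node at a time. At the start both
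consist of the stem and its initial segments. At each step we are given
$e\in\{0,1\}$ and a node $t$ already put into $T^e$, the steps being arranged so
that each such pair occurs infinitely often. Choose $N$ greater than $\nu(v)$ for
every node $v$ so far put into either tree. By $(*)$ there is an immediate
successor $t'$ of $t$ in $R$ such that $\nu(t')>N$ and
\begin{equation}\label{eq:agree}
R_{t'}\Vdash\ \dot x\text{ agrees with }x_t\text{ at every }n<N .
\end{equation}
Add $t'$ to $T^e$, and attach to it the interval $I(t')=[N,\nu(t')]$.

In the end $T^0$ and $T^1$ are conditions, and the attached intervals are
pairwise disjoint. Let $B_e$ be the complement of the union of the intervals
attached to nodes of $T^e$. Then $B_0\cup B_1=\omega$.

Consider a generic filter containing $T^e$, with generic branch $\ell$, and let
$x$ be the value of $\dot x$. Fix $n\in B_e$. The function $\nu$ increases along
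$\ell$, so there is a last node $t$ on $\ell$ with $\nu(t)\leq n$. Let $t'$ be
the next node on $\ell$. Since $n<\nu(t')$ and $n\notin I(t')$, the number $n$
lies below $I(t')$. The condition $R_{t'}$ is in the generic filter, so $x$
agrees with $x_t$ at $n$ by \eqref{eq:agree}. Finally, $x_t(n,i)\in L_n$ for all
$i<2^n$, because $\nu(t)\leq n$.
\end{proof}

This gives our second theorem.

\begin{thmtwo}
In Laver's model, for every ultrafilter $D$ on $\omega$, every class of $M_D$
is definable. Consequently $\lc$ and $\lend$ coincide in that model.
\end{thmtwo}

\begin{proof}
Work in $V[G]$, and suppose that $X$ is a class of $M_D$ that is not internal.
Then $D$ is nonprincipal. Choose the sequences $s_g$ as above. For each list $L$
choose $g_L$ as in Lemma~\ref{lem:escape}. Lists can be coded by reals, so we may
apply Theorem~\ref{thm:facts}$(ii)$ to the map $L\mapsto g_L$ together with the
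characteristic function of $D$. We get $\delta<\omega_2$ such that
$W=V[G_\delta]$ contains both $D\cap W$ and the restriction of $L\mapsto g_L$ to
the lists in $W$.

Let $\ell$ be the next Laver real, so that $V[G_{\delta+1}]=W[\ell]$. We have
$s_\ell(n)\subseteq\ell(n)$ for all $n$. By Theorem~\ref{thm:facts}$(i)$, applied
at stage $\delta+1$, there is a point $x$ of $K$ in $W[\ell]$ such that
\begin{equation}\label{eq:slalom}
s_\ell(n)\in\{x(n,i):i<2^n\}\quad\text{for all }n .
\end{equation}
Let $\dot x\in W$ be a name for $x$ that every condition forces to be in $K$.

Consider the set of Laver conditions $T'$ of $W$ for which there are a list
$L\in W$ and a set $B\in D\cap W$ with
\[
T'\Vdash\ \dot x(n,i)\cap g_L(n)\in L_n|g_L(n)\ \text{ for all }n\in B
\text{ and }i<2^n .
\]
This set belongs to $W$ by the choice of $\delta$. It is dense: given $T$, apply
Lemma~\ref{lem:capture} in $W$ to obtain $L$, take $g=g_L$, and choose $e$ with
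$B_e\in D$. So the generic filter meets it. Let $L$ and $B$ be the corresponding
witnesses. By \eqref{eq:slalom},
\[
s_\ell(n)\cap g_L(n)\in L_n|g_L(n)\quad\text{for all }n\in B .
\]
Since $g_L\in W$, it is eventually dominated by $\ell$. By \eqref{eq:coh},
$s_\ell(n)\cap g_L(n)=s_{g_L}(n)$ for $D$-most $n$. Thus
$s_{g_L}(n)\in L_n|g_L(n)$ for $D$-most $n$, contrary to the choice of $g_L$.

For the last assertion, let $f^*$ map $M_D$ onto an initial segment of $M_E$, and
let $Y\subseteq M_E$ be internal. For $a\in M_D$, the binary code of
$Y\cap[0,f^*(a))$ is less than $f^*(2^a)$, so it lies in the range of $f^*$. The
preimage of $Y$ is therefore a class of $M_D$, and hence internal. So $f^*$ is
conservative.
\end{proof}

\begin{cor}
If ZFC is consistent, then the statement that $\lc$ and $\lend$ coincide is
independent of ZFC.
\end{cor}

\begin{proof}
It fails under CH by \cite{Blass:77}, and it holds in Laver's model.
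\end{proof}

Classes are closely tied to the gaps of the hyperreal line. A cut $(A,B)$ of an
ordered field is \emph{regular} if for every positive $\varepsilon$ in the field
there are $a\in A$ and $b\in B$ with $b-a<\varepsilon$. The field is \emph{Scott
complete} if $A$ has a supremum for every regular cut $(A,B)$. Hyperreal lines
that are not Scott complete were studied by Kamo \cite{Kamo:81}. Keisler and
Schmerl \cite{KS:91} constructed nonstandard universes with prescribed
saturation whose hyperreal lines are Scott complete. In Laver's model no special
choice of ultrafilter is needed.

\begin{cor}
In Laver's model, $\mathbb R^\omega/D$ is Scott complete for every ultrafilter
$D$ on $\omega$.
\end{cor}

\begin{proof}
We use the standard passage from regular cuts to classes. An enumeration of
$\mathbb Q$ without repetitions extends to an enumeration $(q_m)_{m\in M_D}$ of
the hyperrationals. Let $(A,B)$ be a regular cut, and put $X=\{m: q_m\in A\}$.

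Given $k\in M_D$, choose $\varepsilon>0$ smaller than all distances between
distinct $q_m$ with $m<k$. Take $a\in A$ and $b\in B$ with $b-a<\varepsilon$.
Then $X\cap[0,k)$ differs from the internal set $\{m<k: q_m<a\}$ in at most one
element. So $X$ is a class, and it is internal by Theorem~\ref{laver}. The
internal set $\{q_m: m\in X\}$ is nonempty and bounded above, so it has a
supremum. As the hyperrationals are dense, this is also the supremum of $A$.
\end{proof}

The proof of Theorem~\ref{laver} shows in ZFC that $\lc$ and $\lend$ can differ
only if some $M_D$ has an undefinable class. We do not know whether the existence
of such a class is enough to separate them.

\end{document}
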